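\documentclass[fleqn,usenatbib]{mnras}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\title{What can we infer from GW 150914 without assuming a binary?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pubyear{2026}

\begin{document}
\maketitle

\begin{abstract}
We ask what the signal of GW 150914 implies about its source if the source is not assumed to be a binary. We show that the inspiral, merger and ringdown together, known exactly in all directions and at all later times, imply neither a horizon, nor a light ring, nor a value of the mass. The same waveform is emitted by a smooth exact solution of the Einstein equations which has no incoming radiation, obeys the dominant and strong energy conditions, and lets every light ray escape. The source is an extended cloud with phased shear stresses. A central redshift $z_c$ suffices for any waveform whose isotropic-equivalent luminosity is below $(c^5/G)[z_c/(1+z_c)]^2$, and this threshold is sharp for sources of this type. For small mass ratios, under the usual wave-zone estimates, even the vacuum exterior of the merger can be kept unchanged. The signal does imply a minimum gravitational potential: in linearized gravity, any source obeying the dominant energy condition with quadrupole luminosity $L_2$ has $\Phi\geq (GL_2/c^5)^{1/2}/7$, in units of $c^2$. For GW 150914 at its accepted distance, $\Phi\gtrsim0.0045$ is necessary and $\Phi\approx0.05$ is sufficient.
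\end{abstract}

\section{Introduction}\label{sec:1}

The event GW 150914 was identified by comparison with relativistic templates as the merger of two black holes of about $36$ and $29~M_\odot$, at about $410$~Mpc, with a peak luminosity of $3.6\times10^{56}$~erg~s$^{-1}$ \citep{Abbott16}. \citet{RRR16} recovered similar parameters from textbook formulas for two regimes, the inspiral (I) and the plunge, merger and ringdown (II). They argued that regime I alone cannot establish the nature of the source, and that both regimes must be observed to determine the masses and the formation of a horizon. An elementary analysis of the binary was also given by \citet{Abbott17}.

Later work has concentrated on regime II. A sufficiently compact body is hard to tell from a black hole \citep{AKL02}, and \citet{CFP16} showed that a horizonless body with a light ring reproduces the early ringdown, up to the arrival of echoes. The ringdown is therefore read as evidence of a light ring, if not of a horizon \citep{CFP16,Berg26,Dyer26}. Boson-star mergers can be confused with black-hole mergers at finite signal-to-noise ratio \citep{Evs24,VM26}. These alternatives are all compact, and they match the signal only approximately or for a limited time. Vacuum solutions can be built backwards from prescribed radiation \citep[e.g.][]{DHR13}, but their incoming radiation is then not under control.

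We show here that the insufficiency claimed by \citet{RRR16} for regime I holds, as a theorem, for both regimes together. Our source is isolated, weakly gravitating and without a light ring, and the match is exact and has no echoes. We then bound from below the strength of any source of the signal. Three old ideas are used: reading the stress tensor off a chosen metric \citep{Synge60}, the short-wavelength expansion \citep{Isaacson68,CB69}, and the coherent growth of a wave in a source that keeps phase with it \citep{Gert62}. Any waveform can be obtained by the first of these if unphysical matter is allowed. The work lies in enforcing the energy conditions everywhere and for all time, and in finding what this costs.

\section{Emission from a horizonless source}\label{sec:2}

We set $G=c=1$. A dot is a derivative with respect to the retarded time $u$, and $D_A$ is the derivative of the unit-sphere metric $q_{AB}$, which raises angular indices. The constants $K$, and those implied by $O(\cdot)$, may depend on the signal and on the shape of the source, but not on $u$ or on the size $R$ of the source.

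\subsection{The signal}\label{sec:2a}

Let $C_{AB}/r$ be the transverse-traceless strain and $N_{AB}=\dot C_{AB}$ the news, with eigenvalues $\pm|N|$. The power per solid angle is $|N|^2/16\pi$, so the peak isotropic-equivalent luminosity is
\begin{equation}
L_{\rm iso}=\tfrac14\sup|N|^2 .
\end{equation}
By a \emph{signal} we mean any smooth news, given in all directions for $u\geq0$, which is $O(u^{-2-\delta})$ with all its derivatives for some $\delta>0$. A ringdown followed by the usual power-law tail qualifies, and any finite record can be continued so as to qualify. We fix the unobservable constant in the strain by $C_{AB}\to0$ as $u\to\infty$.

We first supply the signal with a past. Continue the news smoothly to $u<0$ and cut it off within a short interval. Precede this by a slow ramp, so that $C_{AB}=0$ at early times. Let $\mathcal F(x^A)=\int|N|^2du$ be the resulting fluence, and choose a constant $\mathcal F_0>\max\mathcal F$. At still earlier times add
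\begin{equation}
C_{AB}=\sqrt{\mathcal F_0-\mathcal F}\,\sum_{j=1}^5 b_j(u)\,Y^j_{AB}.
\end{equation}
Here the $Y^j_{AB}$ are the five real electric $l=2$ tensor harmonics, normalized so that $\sum_j|Y^j|^2=1$, and the $b_j$ are bump functions with disjoint supports and $\int\dot b_j^2du=1$. If the ramp and the bumps are long, $\sup|N|$ grows as little as we wish. Now $C_{AB}=0$ before some time $u_0$, and the total fluence is $\mathcal F_0$ in every direction.

All metrics in this section have the Bondi--Sachs form
\begin{equation}\label{eq:BS}
ds^2=-A\,du^2-2B\,du\,dr+2W_A\,du\,dx^A+r^2\gamma_{AB}\,dx^Adx^B,
\end{equation}
with $\det\gamma=\det q$. We use the following standard result (\citealt{Bondi62}; \citealt{Sachs62}; \citealt{MW16}, section 3). For any $C_{AB}$, the vacuum equations have a formal solution in powers of $1/r$,
\begin{equation}\label{eq:vac}
\begin{aligned}
A&=1-2m/r+A_2/r^2+O(r^{-3}),\\
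B&=1+B_2/r^2+O(r^{-3}),\\
W_A&=\tfrac12D^BC_{AB}+W^{(1)}_A/r+O(r^{-2}),\\
\gamma&=\exp(C/r)+O(r^{-3}).
\end{aligned}
\end{equation}
The coefficients $A_2$, $B_2$, $W^{(1)}_A$ are polynomials in $C_{AB}$, the mass aspect $m$, the angular-momentum aspect $J_A$, and their angular derivatives. With $m(u_0)=0$,
\begin{equation}
m=\tfrac14D^AD^BC_{AB}-\tfrac14\int_{u_0}^u|N|^2du,
\end{equation}
while $\dot J_A$ is a multiple of $D_Am$ plus terms containing $C_{AB}$ as a factor. We take $J_A(u_0)$ to be zero or an axial dipole.

Because the fluence is isotropic, $D_Am$ and $\dot J_A$ are $O(u^{-1-\delta})$. Hence the coefficients displayed in (\ref{eq:vac}) are bounded with all their derivatives, and their $u$ derivatives are integrable. They are independent of $u$ for $u\leq u_0$.

\subsection{The cloud}\label{sec:2b}

A static spherical cloud with density $\rho$, radial pressure $p_r$ and enclosed mass $\mathcal M(r)$ has
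\begin{equation}\label{eq:cloud}
\begin{aligned}
&ds^2=-a^2F\,du^2-2a\,du\,dr+r^2q_{AB}\,dx^Adx^B,\\
&F=1-2\mathcal M/r,\qquad a'/a=4\pi r(\rho+p_r)/F,
\end{aligned}
\end{equation}
with $a(\infty)=1$. Its central redshift is given by $1+z_c=1/a(0)$. We choose
\begin{equation}\label{eq:rho}
8\pi\rho=\frac{\epsilon\Lambda^2R^2}{(r^2+R^2)(r^2+\Lambda^2R^2)},\qquad p_r=-(1-\eta)\rho,
\end{equation}
with $0<\epsilon\leq1/3$, $\Lambda\geq1$ and $0<\eta\leq1$. The main case is $\eta=1$, a cluster of the kind introduced by \citet{Einstein39}. Small $\eta$ approaches the string cloud of \citet{Letelier79}.

Both $8\pi r^2\rho$ and the compactness $2\mathcal M/r$ are at most $\epsilon$. The total mass and the Newtonian central potential are
\begin{equation}\label{eq:MPhi}
M=\frac{\pi\epsilon\Lambda^2R}{4(1+\Lambda)},\qquad
\Phi=\int_0^\infty4\pi r\rho\,dr=\frac{\epsilon\Lambda^2\ln\Lambda}{2(\Lambda^2-1)},
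\end{equation}
with $\Phi=\epsilon/4$ at $\Lambda=1$. Equilibrium fixes the tangential pressure:
\begin{equation}\label{eq:pperp}
\frac{p_\perp}{\rho}=(1-\eta)\Bigl(\frac n2-1\Bigr)
+\eta\,\frac{\mathcal M/r-4\pi r^2(1-\eta)\rho}{2F},
\end{equation}
where $n=-r\rho'/\rho$ lies in $[0,4]$. The last term is at most $\eta\epsilon/2$ in modulus, so $|p_\perp|\leq(1-\eta/2)\rho$.

The dominant energy condition thus leaves room for an additional shear stress of size $\rho-|p_\perp|$. We shall see that this is enough to emit any signal with
\begin{equation}\label{eq:Nstar}
\sup|N|<N_*\equiv8\pi\int_0^\infty ra\,(\rho-|p_\perp|)\,dr .
\end{equation}
The number $N_*$ does not depend on $R$.

Assume (\ref{eq:Nstar}), and let $Z(r)=\int_r^\infty a(\bar r)\,\bar r^{-3}d\bar r$. Choose a smooth function $b(r/R)$, with compact support in $r>0$, such that $|b|\leq1-|p_\perp|/\rho$ and
\begin{equation}\label{eq:b}
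I\equiv8\pi\!\int ra\rho\,b\,dr>\sup|N|,\qquad \int ra\rho\,b\,Z\,dr=0 .
\end{equation}
The first condition can be met by (\ref{eq:Nstar}). The weight $ra\rho Z$ in the second behaves as $1/r$ at the centre and is not integrable there. That condition is therefore met by making $b$ negative on an interval so close to the centre that $I$ hardly changes. Define
\begin{equation}\label{eq:chipsi}
\chi=\frac{8\pi}{I}\int_0^r\bar ra\rho\,b\,d\bar r,\qquad
\psi=2r^2\int_r^\infty\frac{a\chi}{\bar r^3}\,d\bar r .
\end{equation}
These depend only on $r/R$, are smooth in $R/r$, and tend to 1 at infinity. By (\ref{eq:b}), $\int_0^\infty a\chi r^{-3}dr=\int\chi'Z\,dr=0$. Hence $\psi$ as well as $\chi$ vanishes in a central region $r\leq x_0R$.

\subsection{The radiating metric and its stresses}\label{sec:2c}

Our solution is the metric (\ref{eq:BS}) with
\begin{equation}\label{eq:metric}
\begin{aligned}
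A&=a^2F-2\tilde m/r+\chi A_2/r^2, & B&=a+\chi B_2/r^2,\\
W_A&=w_A+\chi W^{(1)}_A/r, & \gamma&=\exp(s/r),
\end{aligned}
\end{equation}
where
\begin{equation}\label{eq:fields}
\begin{aligned}
s_{AB}&=\chi\,C_{AB},\qquad w_A=\tfrac12\psi\,D^BC_{AB},\\
\tilde m&=\frac a4\Bigl(\psi\,D^AD^BC_{AB}-\chi^2\int_{u_0}^u|N|^2du\Bigr).
\end{aligned}
\end{equation}
It coincides with the cloud for $r\leq x_0R$, so it is smooth on $\mathbb R^4$. It is asymptotically flat, with mass $M$ and news exactly $N_{AB}$. It is stationary for $u\leq u_0$, so no radiation comes in from past null infinity. We define $T_{\mu\nu}=G_{\mu\nu}/8\pi$, which is automatically conserved, and must check the energy conditions.

Use the frame $(\partial_u,\partial_r,r^{-1}\partial_A)$ and put $y=R/r$. For $0\leq y\leq1/x_0$, the metric components are smooth functions of $(u,x^A,y,1/r)$, with derivatives bounded uniformly in $u$. They reduce to those of the cloud at $1/r=0$. A radial or angular derivative supplies a factor $1/r$, and a $u$ derivative does not. We sort the terms of the Ricci tensor $\mathcal R_{\mu\nu}$ by their number of $u$ derivatives.

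\emph{No $u$ derivative.} These terms give the Ricci tensor of the cloud plus $O(r^{-3})$.

\emph{Two $u$ derivatives.} These terms are found exactly by letting the metric coefficients depend on $u$ alone. Shifting $r$ and $x^A$ by functions of $u$, and reparametrizing $u$, then gives a plane wave in Rosen form. Since $\det\gamma$ is constant, its only Ricci component is
\begin{equation}\label{eq:two}
\mathcal R_{uu}=-\tfrac14{\rm tr}\,(\gamma^{-1}\dot\gamma)^2=-\frac{\dot s_{AB}\dot s^{AB}}{4r^2}+O(r^{-3}).
\end{equation}

\emph{One $u$ derivative.} Up to $O(r^{-3})$, these terms are linear in
\begin{equation}
h=(2\tilde m/r)\,du^2+2w_A\,du\,dx^A+r\,s_{AB}\,dx^Adx^B .
\end{equation}
On the cloud, $k_\mu=\partial_\mu u$ obeys $k^\mu\partial_\mu=-a^{-1}\partial_r$ and $\nabla_\mu k^\mu=-2/(ar)$. The tensor $h$ is traceless and $k^\mu h_{\mu\nu}=0$, so its divergence $d_\nu=\nabla^\mu h_{\mu\nu}$ contains no $u$ derivative. Explicitly, $d_r=0$ and
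\begin{equation}
\begin{aligned}
d_u&=-\frac{2\,\partial_r(r\tilde m)}{ar^2}+\frac{D^Aw_A}{r^2},\\
d_A&=-\frac{\partial_r(r^2w_A)}{ar^2}+\frac{D^Bs_{AB}}{r}.
\end{aligned}
\end{equation}
The linearized Ricci tensor is $\nabla_{(\mu}d_{\nu)}-\frac12\Box h_{\mu\nu}$, plus curvature terms with no derivative of $h$. Its part with one $u$ derivative is
\begin{equation}\label{eq:one}
k_{(\mu}\dot d_{\nu)}+\frac1{ar}\nabla_r(r\dot h_{\mu\nu}).
\end{equation}

The forms $du$ and $r\,dx^A$ are parallel along $\partial_r$. Adding (\ref{eq:two}) and (\ref{eq:one}), we find that at order $r^{-2}$ the Ricci tensor differs from that of the cloud only in the coordinate components
\begin{align}
\delta\mathcal R_{AB}&=\frac ra\,\partial_r\dot s_{AB},\label{eq:RAB}\\
\delta\mathcal R_{uA}&=\frac{r^2}{2a}\,\partial_r\Bigl(\frac{\dot w_A}{r^2}\Bigr)+\frac{D^B\dot s_{AB}}{2r},\label{eq:RuA}\\
\delta\mathcal R_{uu}&=\frac1{r^2}\Bigl(D^A\dot w_A-\frac{2\dot{\tilde m}}{a}-\frac14\dot s_{AB}\dot s^{AB}\Bigr).\label{eq:Ruu}
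\end{align}
Equation (\ref{eq:RAB}) agrees with the Bondi--Sachs evolution equation \citep[][equation 32]{MW16}. With (\ref{eq:chipsi}) and (\ref{eq:fields}), both (\ref{eq:RuA}) and (\ref{eq:Ruu}) vanish identically. What remains is a transverse traceless stress, with orthonormal components
\begin{equation}\label{eq:Pi}
\Pi_{AB}=\frac{\chi'N_{AB}}{8\pi ra}=\frac{\rho\,b}{I}\,N_{AB}.
\end{equation}

The density falls as $r^{-4}$, so a remainder $O(r^{-3})$ is not yet small enough. By smoothness in $1/r$, the remainder in the frame components is $r^{-3}X(u,x^A,y)+O(r^{-4})$, with $X$ smooth in $y$ uniformly in $u$. At $y=0$ we have $a=F=\chi=\psi=1$, and $r\partial_r$ acts on functions of $y$ as $-y\partial_y$, which vanishes there. Hence $X(y=0)$ is the $r^{-3}$ coefficient of the Ricci tensor of the truncated series (\ref{eq:vac}).

The terms dropped in that truncation are $O(r^{-3})$ in our frame. By the counting above, including the exact form of (\ref{eq:two}), they affect the Ricci tensor only at $O(r^{-4})$. The full series is a vacuum solution, so $X(y=0)=0$ and $|X|\leq Ky$. The remainder is thus $O(R/r^4)$, whereas $\rho\geq R^2/(Kr^4)$ for $r\geq x_0R$. In an orthonormal frame adapted to the cloud, we obtain uniformly over the whole spacetime
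\begin{equation}\label{eq:T}
T={\rm diag}(\rho,p_r,p_\perp,p_\perp)+\Pi+O(\rho/R).
\end{equation}

Put $\vartheta=\sup|N|/I<1$. The transverse principal stresses of the leading part of (\ref{eq:T}) are at most
\begin{equation}
|p_\perp|+\vartheta(\rho-|p_\perp|)\leq[1-\tfrac12\eta(1-\vartheta)]\,\rho
\end{equation}
in modulus, and $|p_r|=(1-\eta)\rho$. The dominant energy condition holds with a margin that is a fixed fraction of $\rho$. For large $R$ it therefore holds for the exact $T$. If $\eta=1$, the three principal stresses sum to $2p_\perp\geq0$, and the strong energy condition holds in the same way. Finally, $T=O(r^{-4})$, so matter carries no energy to infinity.

\subsection{Horizons and light rays}\label{sec:2d}

The metric is within $O(1/R)$ of the static cloud. The static time is therefore a time function with bounded coordinate speed of light, and its level sets are Cauchy surfaces. Every event lies on a null ray $u,x^A={\rm const}$ that reaches infinity, so there is no event horizon.

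Let $v$ be the tangent to a future-directed causal geodesic with affine parameter $\lambda$, and let $\mathcal E=-v_u$. Since $\partial_u$ is uniformly timelike, the frame components of $v$ are $O(\mathcal E)$. Also $v^u\geq0$, and $g(v,v)\leq0$ gives $r^2\gamma_{AB}v^Av^B\leq K\mathcal Ev^u$. Every other term of $\dot g(v,v)$ contains $v^u$ as a factor. Thus
\begin{equation}\label{eq:E}
r\Bigl|\frac{d\mathcal E}{d\lambda}\Bigr|=\frac r2\,|\dot g(v,v)|\leq e(u)\,\mathcal E\,\frac{du}{d\lambda},
\end{equation}
where $e(u)$ is integrable by Section~\ref{sec:2a}. The left side vanishes for $r<x_0R$, so $\mathcal E$ changes by a factor $1+O(1/R)$ along the entire geodesic. The tangent stays bounded, and the geodesic is complete.

For a null geodesic, consider $\mathcal P=r(\mathcal E/a+Fv_r)$. In the cloud $\mathcal P=rv^r$ and $(v^r)^2=\mathcal E^2/a^2-F\ell^2/r^2$, where $\ell$ is the angular momentum. Therefore
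\begin{equation}\label{eq:P}
\frac{d\mathcal P}{d\lambda}=\frac{\mathcal E^2}{a^2}\Bigl(1-\frac{ra'}{a}\Bigr)-\frac{\ell^2F'}{2r}
\geq\frac{\mathcal E^2}{a^2}\Bigl(1-\frac{\epsilon}{1-\epsilon}\Bigr)\geq\frac{\mathcal E^2}{2}.
\end{equation}
In the radiating metric, Hamilton's equations add two terms to $d\mathcal P/d\lambda$. One is $O(\mathcal E^2/R)$. The other is $(r/a)\,d\mathcal E/d\lambda$, whose integral is finite by (\ref{eq:E}). For large $R$, then, $\mathcal P\to\pm\infty$ as $\lambda\to\pm\infty$. Since $|\mathcal P|\leq Kr\mathcal E$, every light ray comes from infinity and returns to it. In particular there is no light ring.

\subsection{The luminosity threshold}\label{sec:2e}

By (\ref{eq:cloud}), $8\pi ra\rho=2Fa'/\eta$, and $\int a'dr=z_c/(1+z_c)$. Also
\begin{equation}
\Bigl|\frac n2-1\Bigr|\leq\frac{R^2}{r^2+R^2}+\frac{r^2}{r^2+\Lambda^2R^2},
\end{equation}
and each term on the right contributes at most $\epsilon/2$ when integrated against $8\pi r\rho\,dr$. With (\ref{eq:pperp}), this gives
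\begin{equation}\label{eq:Nlow}
N_*\geq\Bigl(1-\frac{3\epsilon}2\Bigr)\frac{2z_c}{\eta(1+z_c)}-(1-\eta)\epsilon .
\end{equation}
Since $\eta\Phi\leq\ln(1+z_c)\leq\eta\Phi/(1-\epsilon)$, we can let $\epsilon\to0$ at any fixed $z_c$ by adjusting $\Lambda$ in (\ref{eq:MPhi}).

For the converse, call a family of solutions an \emph{outgoing emitter} if it has the form (\ref{eq:metric}) on any rescaled static cloud, with the energy density of that cloud at leading order as $R\to\infty$. Here $s_{AB}$, $w_A$, $\tilde m$ and the higher coefficients may be arbitrary smooth functions of $(u,x^A,R/r)$, with bounded derivatives, that vanish near the centre. Equation (\ref{eq:RAB}) holds for all such families. The dominant energy condition bounds the shear stress by the energy density, so $|\partial_r\dot s|\leq8\pi ra\rho$. If $p_r\geq-(1-\eta)\rho$, integration gives
\begin{equation}\label{eq:conv}
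|N|\leq8\pi\int_0^\infty ra\rho\,dr\leq\frac2\eta\int_0^\infty a'\,dr=\frac{2z_c}{\eta(1+z_c)} .
\end{equation}

We have thus proved three theorems.

\begin{enumerate}
\item[1.] \emph{Take any signal and any $z_c>0$ such that}
\begin{equation}\label{eq:main}
L_{\rm iso}<\frac{c^5}{G}\Bigl(\frac{z_c}{1+z_c}\Bigr)^2 .
\end{equation}
\emph{There is a smooth, asymptotically flat, globally hyperbolic and causally geodesically complete spacetime on $\mathbb R^4$ that radiates exactly this signal for all $u\geq0$. It is stationary before a finite retarded time, obeys the dominant and strong energy conditions, and has no horizon and no trapped light ray. It can be taken arbitrarily close to a static cloud with $p_r=0$, central redshift $z_c$ and arbitrarily small compactness.}

\item[2.] \emph{With radial tension $p_r=-(1-\eta)\rho$, the same holds, apart from the strong energy condition, with the right side of (\ref{eq:main}) divided by $\eta^2$. Hence every signal, however luminous, can be emitted at arbitrarily small redshift and compactness under the dominant energy condition.}

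\item[3.] \emph{These thresholds are sharp for outgoing emitters that obey the dominant energy condition and have $p_r\geq0$ or $p_r\geq-(1-\eta)\rho$, respectively.}
\end{enumerate}

The luminosity $c^5/G$ associated with \citet{Dyson63} is the limit of (\ref{eq:main}) at infinite redshift. It has been used to bound the distance of unmodelled sources \citep{Becsy20}. By theorem 2, that bound needs more than the dominant energy condition.

\section{Mass and spin of the source}\label{sec:3}

\subsection{Sources of different mass}\label{sec:3a}

The construction works for every sufficiently large $R$, so by (\ref{eq:MPhi}) it gives every sufficiently large mass. Adding an axial dipole to $J_A(u_0)$ shifts the final angular momentum by an arbitrary vector and leaves the signal unchanged.

Small masses are obtained by changing the distance. Take $\eta=\Lambda=1$ and $J_A(u_0)=0$. Scale the signal and its past as $N=\epsilon\hat N$, with $\sup|\hat N|<1/2$. As $\epsilon\to0$ we have $N_*/\epsilon\to1/2$, and $b$ can be chosen to depend smoothly on $\epsilon$. The remainder in Section~\ref{sec:2c} vanishes with the signal, so it is $O(\epsilon R/r^4)$. The density is also proportional to $\epsilon$. The smallest admissible $R$ can therefore be taken independent of $\epsilon$, and $M=\pi\epsilon R/8$ covers all positive values. Thus:

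\begin{enumerate}
\item[4.] \emph{The source in theorem 1 can have any prescribed final angular momentum and any sufficiently large mass. If the signal is specified only up to an overall amplitude, which is degenerate with the distance, it is emitted by horizonless sources of every mass $M>0$.}
\end{enumerate}

\subsection{A source with the same exterior}\label{sec:3b}

One might hope to exclude these sources by weighing the system independently, or by checking that its surroundings are empty. For a small symmetric mass ratio $\nu$, the regime of the formulas of \citet{RRR16}, this fails too.

Let the merger spacetime be vacuum for $r\geq R$ and $t\geq t_0$. Write its metric as $g_S+h$, where $g_S$ is the Schwarzschild metric of mass $M$. We assume that, for $R\leq r\leq4R$ and all $t\geq t_0$, the Cartesian components obey
\begin{equation}\label{eq:wave}
|\partial^jh|\leq K_0\,\nu M^{1-j}/R,\qquad j=0,1,2 .
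\end{equation}
This says that the amplitude is $O(\nu M/r)$ and that the wavelength is at least of order $M$. It is the wave-zone behaviour given by the test-particle approximation in the frame of the remnant, and we take it as a hypothesis. We set $R=\kappa M/\nu$, with $\kappa$ a small constant. In this subsection the constants depend only on $K_0$ and on the fixed profiles below.

Let $g_0$ be a static cloud of mass $M$ with $p_r=0$ and $\rho=MR^{-3}\hat\rho(r/R)$, in Schwarzschild coordinates. The profile $\hat\rho$ is smooth and non-increasing, constant near the centre, positive for $r<4R$ and zero beyond. Then $g_0=g_S$ for $r\geq4R$, and $0\leq p_\perp\leq K(M/R)\rho$. Define
\begin{equation}
\hat g=g_0+\zeta(r/R)\,h,
\end{equation}
where $\zeta$ is smooth, vanishes for $r\leq R$, and equals 1 for $r\geq2R$.

\emph{The layer $R\leq r\leq2R$.} Let $\mathcal L$ be the linearized Einstein operator of flat space, and let $g_b$ be $g_S$ or $g_0$. Then $G[g_b+h]-G[g_b]=\mathcal Lh+O(\nu/R^2)$, the largest error being $(M/R)|\partial^2h|$. The same holds with $\zeta h$ in place of $h$. The vacuum equations give $\mathcal Lh=O(\nu/R^2)$, and so
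\begin{equation}
\mathcal L(\zeta h)=\zeta\mathcal Lh+O(|\partial h|/R+|h|/R^2)=O(\nu/R^2).
\end{equation}
Since $\rho\geq M/(KR^3)$ here, $G[\hat g]-G[g_0]=O(\kappa\rho)$.

\emph{The layer $2R\leq r\leq4R$.} Here $\rho$ tends to zero, and we need a bound proportional to its local value. Put $\Delta=g_0-g_S$. Monotonicity gives $M-\mathcal M(r)\leq KR^3\rho(r)$, and $(\ln|g_{tt}|)'=2\mathcal M/(r^2F)$ in the cloud. Hence
\begin{equation}
|\Delta|\leq KR^2\rho,\qquad|\partial\Delta|\leq KR\rho,\qquad|\Delta_{tt}''|\leq K\rho .
\end{equation}
The only second derivative not controlled in this way is $\Delta_{rr}''$. But $\partial_r^2g_{rr}$ does not occur in the Riemann tensor of any metric. As $g_S$ and $g_S+h$ are both vacuum,
\begin{equation}
\begin{aligned}
G[\hat g]-G[g_0]={}&G[g_S+\Delta+h]-G[g_S+\Delta]\\
&-G[g_S+h]+G[g_S].
\end{aligned}
\end{equation}
Every term of this mixed difference contains both $\Delta$ and $h$. It is bounded by $K\rho\,(R^2|\partial^2h|+R|\partial h|+|h|)=O(\kappa\rho)$.

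The stress tensor of $\hat g$ is therefore ${\rm diag}(\rho,0,p_\perp,p_\perp)+O(\kappa\rho)$ everywhere. Fixing $\kappa$ small and then taking $\nu$ small gives the dominant and strong energy conditions. In the ball $r\leq4R$ the Christoffel symbols are $O(M/R^2)$, so every light ray leaves the ball after a deflection $O(M/R)$. Thus:

\begin{enumerate}
\item[5.] \emph{There are $\kappa,\nu_0>0$, depending only on $K_0$, with the following property. If $\nu<\nu_0$ and (\ref{eq:wave}) holds with $R=\kappa M/\nu$, then the merger spacetime outside $r=4R$ has, for all $t\geq t_0$, a smooth interior which obeys the dominant and strong energy conditions and from which every light ray escapes. The potential of this interior is $O(\nu)$.}
\end{enumerate}

The two exteriors are isometric. They have the same mass, spin, multipole moments, ringdown, tail and memory.

\section{Minimum potential of the source}\label{sec:4}

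Theorem 3 concerns one class of sources. We now bound every localized source in linearized gravity, with no assumption on its shape, size or internal velocities. To allow for retardation, define its potential as
\begin{equation}\label{eq:Phi}
\Phi=\sup_{u,\,|\xi|\leq1}\int\frac{T^{00}(u+\xi r,\mathbf x)}{r}\,d^3x,\qquad r=|\mathbf x| .
\end{equation}
For a static density this is the Newtonian potential at the origin, as in (\ref{eq:MPhi}).

The waveform in the direction $\mathbf n$ is
\begin{equation}
C_{ij}(u,\mathbf n)=4\int T^{\rm TT}_{ij}(u+\mathbf n\cdot\mathbf x,\mathbf x)\,d^3x .
\end{equation}
Its electric $l=2$ part is the transverse-traceless projection of a symmetric traceless matrix $\mathcal A(u)$. It carries the luminosity $L_2=\|\dot{\mathcal A}\|^2/20$, where $\|\mathcal A\|^2=\mathcal A_{ij}\mathcal A_{ij}$. For any constant symmetric traceless $Q$, the sky average of $Q_{ij}C_{ij}$ is $\frac25Q\cdot\mathcal A$.

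At each $\mathbf x$, split $Q=Q_0+Q_1+Q_2$ into its orthogonal parts of azimuthal number $0,\pm1,\pm2$ about $\mathbf x$. Let $\xi=\mathbf n\cdot\mathbf x/r$. The average of $Q^{\rm TT}$ over the azimuth of $\mathbf n$ is $\sum_mP_m(\xi)Q_m$, with
\begin{equation}
P_0=\frac{3(1-\xi^2)^2}{4},\quad P_1=\frac{1-\xi^4}{2},\quad P_2=\frac{1+6\xi^2+\xi^4}{8}.
\end{equation}
Hence
\begin{equation}
\tfrac25Q\cdot\mathcal A=2\int d^3x\int_{-1}^1d\xi\sum_mP_m\,Q_m\cdot T(u+\xi r,\mathbf x).
\end{equation}
Differentiate in $u$, which acts on $T$ as $r^{-1}\partial_\xi$, and integrate by parts:
\begin{equation}\label{eq:parts}
\tfrac25Q\cdot\dot{\mathcal A}=2\int\frac{d^3x}{r}\Bigl\{\bigl[Q_2\cdot T\bigr]_{\xi=-1}^{\xi=1}-\int_{-1}^1d\xi\sum_mP_m'\,Q_m\cdot T\Bigr\}.
\end{equation}

Under the dominant energy condition, the eigenvalues of $T_{ij}$ lie in $[-T^{00},T^{00}]$. For $\|Q\|=1$ it follows that $|Q_2\cdot T|\leq\sqrt2\,T^{00}$, and the traceless part of $T_{ij}$ has norm at most $\sqrt{8/3}\,T^{00}$. Moreover, $\|\sum_mP_m'Q_m\|\leq\max_m|P_m'|$. This maximum is $|P_0'|$ for $\xi^2\leq3/7$ and $|P_2'|$ otherwise, and its integral over $[-1,1]$ is $29/14$. Taking $Q$ along $\dot{\mathcal A}$ in (\ref{eq:parts}) gives
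\begin{equation}
\|\dot{\mathcal A}\|\leq5\Bigl(2\sqrt2+\frac{29}{14}\sqrt{\frac83}\Bigr)\Phi<31.1\,\Phi .
\end{equation}
So $L_2\leq49\,\Phi^2$, that is:

\begin{enumerate}
\item[6.] \emph{In linearized gravity, every source obeying the dominant energy condition satisfies, at every instant,}
\begin{equation}\label{eq:lower}
\Phi\geq\frac17\Bigl(\frac{GL_2}{c^5}\Bigr)^{1/2}.
\end{equation}
\end{enumerate}

The exponent $1/2$ is optimal. For a weak signal with the $(2,\pm2)$ pattern of a circular binary, the flux is proportional to $P_2$, so $L_{\rm iso}=\frac52L_2$. Theorem 1 then attains $\Phi\to(\frac52L_2)^{1/2}$, within a factor 12 of (\ref{eq:lower}). The familiar estimate $L_2\sim\Phi^5$ \citep[e.g.][]{SS09} applies to slow sources governed by the virial theorem, and is not a general bound.

\section{Analysis of GW 150914}\label{sec:5}

The peak luminosity reported by \citet{Abbott16} is $L\approx1.0\times10^{-3}c^5/G$. Keeping the dominant $(2,\pm2)$ harmonics,
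\begin{equation}
L_{\rm iso}\approx2.5\times10^{-3}c^5/G,\qquad\sup|N|\approx0.10 .
\end{equation}
Theorem 1 makes no assumption on the mass ratio and applies directly. The threshold is
\begin{equation}
z_c\approx0.05,
\end{equation}
well below the surface redshift of a typical neutron star.

For an explicit example take $\eta=\Lambda=1$ and $\epsilon=1/4$:
\begin{equation}\label{eq:example}
8\pi\rho=\frac{R^2}{4(r^2+R^2)^2},\qquad M=\frac{\pi R}{32}.
\end{equation}
Here $8\pi r^2\rho\leq1/16$, so $2\mathcal M/r\leq1/16$ and $p_\perp\leq\rho/60$. The redshift obeys $1/16\leq\ln(1+z_c)\leq1/15$, so $z_c<0.07$. From (\ref{eq:Nstar}),
\begin{equation}
N_*\geq\frac{59}{60}\cdot\frac{15}{16}\cdot2\,(1-e^{-1/16})>0.11 .
\end{equation}
For every sufficiently large $R$, the cloud (\ref{eq:example}) can therefore emit the inspiral, merger and ringdown of GW 150914 at its accepted distance.

The estimates of \citet{RRR16} then return a total mass of $72~M_\odot$ and a final spin of $0.65$, whatever the mass and spin of the cloud. Every test that uses only this part of the waveform, including black-hole spectroscopy and the test of the area law, gives the same result as for the merger.

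In the other direction, theorem 6 shows that a source weak enough for linearized theory must still have $\Phi\gtrsim0.0045$. The least potential compatible with the signal thus lies in the range
\begin{equation}\label{eq:range}
0.0045\lesssim\Phi_{\rm min}\lesssim0.05 .
\end{equation}
Both ends scale in proportion to the assumed distance, as long as they remain small.

\section{Concluding remarks}\label{sec:6}

Observing both regimes determines the parameters of a source that is assumed to be a black-hole binary. Without that assumption, the Einstein equations, the energy conditions and the absence of incoming radiation do not lead from the waveform to a horizon, a light ring or a mass. This remains so at any signal-to-noise ratio and however long one waits for echoes. What survives is a lower bound on the potential, which (\ref{eq:range}) fixes to about one order of magnitude.

We do not propose these clouds as an astrophysical explanation of GW 150914. Their matter is specified by its stress tensor and not by an equation of state, and their stresses are arranged in advance to keep phase with the wave. The binary accounts for the same signal with a few parameters, and that economy is a good reason to accept it.

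The results show that the inference needs an assumption about the matter, and they indicate which one would serve. If shear stresses are limited to a fraction $\sigma$ of the energy density, the right side of (\ref{eq:conv}) is multiplied by $\sigma$. An outgoing emitter with $p_r\geq0$ and $\sigma\lesssim0.05$ then cannot produce GW 150914 at its accepted distance, whatever its redshift.

We have not computed the smallest admissible $R$ in theorem 1 or the best constant in theorem 6. Theorem 5 rests on hypothesis (\ref{eq:wave}) and on a small mass ratio. Whether the vacuum exterior of an equal-mass merger also admits such an interior remains open.

\end{document}
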